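\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}
\newcommand{\dd}{\,\mathrm d}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the non-commutative factor theorem]
{A short proof of the non-commutative factor theorem for tensor products}
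\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be an irreducible lattice in a higher rank product
$G=G_1\times\dots\times G_d$ of simple algebraic groups over local fields,
and let $\Lambda=\Gamma/Z(\Gamma)$. Amrutam, Jiang and Zhou showed that, for a
trace-preserving irreducible action of $G$ on $\cN$, the von Neumann algebras
between $\cN\rtimes\Lambda$ and $(L^\infty(G/P)\ot\cN)\rtimes\Lambda$ all come
from parabolic subgroups. We prove this by applying Margulis' contraction
argument to the Hilbert space valued function formed by the Fourier
coefficients of an operator. The proof treats all $d\ge1$ at once. It uses
neither the non-commutative Nevo--Zimmer theorem nor any earlier factor theorem.
\end{abstract}
\maketitle

\section{Introduction}

Margulis' factor theorem \cite[Theorem IV.2.11]{Mar91} says that the
measurable quotients of the action of a higher rank lattice on the boundary
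$G/P$ are the spaces $G/Q$ with $Q$ parabolic. It has been extended in two
directions. The intermediate factor theorems \cite{NZ02,BS06,Lev17} deal with
the product of the boundary and a measure preserving action. The
non-commutative factor theorems \cite{Hou22,BBH23,BH23} deal with the crossed
product of the boundary by the lattice. Amrutam, Jiang and Zhou \cite{AJZ26}
recently combined the two, and this note gives a short proof of their result.

Fix $d\geq 1$, local fields $k_1,\dots,k_d$, and linear algebraic
$k_i$-groups $\mathbf G_i$ that are simply connected, almost $k_i$-simple and
$k_i$-isotropic. Assume that $\sum_i\rk_{k_i}(\mathbf G_i)\ge2$. Write
$G_i=\mathbf G_i(k_i)$ and $G=\prod_iG_i$. Let $P=\prod_i\mathbf P_i(k_i)$,
where $\mathbf P_i$ is a minimal parabolic $k_i$-subgroup of $\mathbf G_i$.

\begin{thm}[{\cite[Theorem 1.1]{AJZ26}}]\label{thm:main}
Let $\Gamma<G$ be an irreducible lattice with finite center, and put
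$\Lambda=\Gamma/Z(\Gamma)$. Let $G$ act on a tracial von Neumann algebra
$(\cN,\tau)$, preserving $\tau$. Suppose that the action of each $G_i$ is
ergodic and that the action of $Z(\Gamma)$ is trivial. If $\cM$ is a von
Neumann algebra such that
\[
\cN\rtimes\Lambda\subset\cM\subset\cB:=(L^\infty(G/P)\ot\cN)\rtimes\Lambda,
\]
then $\cM=(L^\infty(G/Q)\ot\cN)\rtimes\Lambda$ for a parabolic subgroup
$P<Q<G$.
\end{thm}

The proof in \cite{AJZ26}, modelled on that of Boutonnet and Houdayer
\cite{BH23} for $\cN=\C$, begins by finding a non-trivial boundary inside
$\cM$. For $d=1$ this requires the non-commutative Nevo--Zimmer theorem
\cite{BH21,BBH23}. For $d\ge2$ it requires the theory of $G_i$-continuous
elements and the dichotomy theorem of \cite{BBHP22}. Suzuki's averaging
\cite{Suz20} then shows that $\cM$ is a crossed product. The coefficient
algebra is finally identified through non-commutative extensions of the
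intermediate factor theorems of \cite{BS06,Lev17}.

We replace these steps by a single computation of a weak limit. Apart from
standard facts on algebraic groups and crossed products, its only input is the
Howe--Moore theorem. Let $\E\colon\cB\to L^\infty(G/P)\ot\cN$ be the canonical
conditional expectation, and let
$\Phi=(\id\otimes\tau)\circ\E\colon\cB\to L^\infty(G/P)$. We prove the
following statement, from which Theorem~\ref{thm:main} follows in a few lines.

\begin{thm}\label{thm:invariant}
Let $\Gamma$, $\cN$ and $\cB$ be as in Theorem~\ref{thm:main}. If
$\cM\subset\cB$ is a von Neumann subalgebra invariant under conjugation by
$\Lambda$, then there is a parabolic subgroup $P<Q<G$ with
\[
\Phi(\cM)=\cM\cap L^\infty(G/P)=L^\infty(G/Q).
\]
\end{thm}

The argument has three steps. First, the Fourier coefficients of $x\in\cB$
form a bounded function $\hat x\colon G/P\to L^2(\cN)\otimes\ell^2(\Lambda)$,
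and Margulis' method of magnifying a function along a fibre of $G/P\to G/R$,
with $R$ parabolic, applies to such functions (Lemma~\ref{lem:zoom}). Second,
the lattice elements that do the magnifying converge weakly on
$L^2(\cN)\otimes\ell^2(\Lambda)$ to the rank one projection onto
$1\otimes\delta_e$ (Lemma~\ref{lem:weak}). So the conjugates of $x$ converge to
the same limit as the translates of the scalar function $\Phi(x)$
(Proposition~\ref{prop:limit}). Finally, we compare these limits with the
largest $G$-invariant subalgebra of $L^\infty(G/P)$ contained in $\cM$.

The first and last steps are adapted from Margulis' proof of his theorem
\cite[\S IV.2]{Mar91}. See \cite{NZ02,Lev17} for other versions of the first,
and \cite{NZ99} for the use of mixing to produce factors of the form $G/Q$. The
closest operator algebraic argument that we know is due to Houdayer and Le Bars
\cite{HLB26}. For products of rank one groups, they place slices of $\E(x)$ in
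an intermediate C$^*$-algebra by means of contracting lattice elements and
Powers averaging. Sequences in $\Gamma$ that contract a boundary and send
conjugates to infinity occur in \cite[Lemma 2.2]{BH23}, and Fourier
coefficients are treated as $\ell^2(\Gamma)$-valued functions on $G/P$ in
\cite{Zho26}. For $\cN=\C$ and real Lie groups whose simple factors all have
higher rank, Theorem~\ref{thm:invariant} is due to Amrutam and Hartman
\cite[Lemma 5.5]{AH24}.

\subsection*{Conventions}
As in \cite{AJZ26}, preduals are separable, actions of $G$ are continuous, and
$\Gamma$ is \textbf{irreducible} if for every $j$ its image under the projection
$\hat p_j\colon G\to\prod_{i\ne j}G_i$ is dense. The projection onto $G_j$ is
denoted by $p_j$. By the Borel density theorem,
$Z(\Gamma)=\Gamma\cap Z(G)\subset P$. Homogeneous spaces carry their invariant
measure class. We identify $L^\infty(G/Q)$ with the algebra of right
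$Q$-invariant elements of $L^\infty(G)$, and we write
$(h\cdot f)(b)=f(h^{-1}b)$. All actions on von Neumann algebras with values in
or tensored with $\cN$ are denoted by $\sigma$.

\section{Proof of the main results}

\subsection{Parabolic subgroups}\label{sec:prelim}
We use the following classical facts.

\begin{enumerate}
\item[(A)] The center of $G_i$ is finite, and every proper normal subgroup of
$G_i$ is central \cite[Theorems I.1.5.6 and I.2.3.1]{Mar91}.

\item[(B)] In a continuous unitary representation of $G_i$, the operator
representing $g$ converges weakly, as $g\to\infty$, to the projection onto the
invariant vectors (Howe--Moore \cite{HM79}).

\item[(C)] Let $\Delta$ be the disjoint union of the sets of simple restricted
roots of the $\mathbf G_i$, so that $|\Delta|=\sum_i\rk_{k_i}(\mathbf G_i)$.
The subgroups of $G$ containing $P$ are the standard parabolic subgroups
$P_\theta$, $\theta\subset\Delta$. The group $P_\theta$ is generated by $P$ and
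the $P_{\{\alpha\}}$ with $\alpha\in\theta$ \cite[\S21]{Bor91}.

\item[(D)] Let $R=P_{\Delta\setminus\{\beta\}}$, where $\beta$ is a simple root
of $\mathbf G_j$. Then $R=R_j\times\prod_{i\ne j}G_i$, with $R_j$ a proper
parabolic subgroup of $G_j$. Let $V<G_j$ be the unipotent radical of the
opposite parabolic subgroup. Multiplication $V\times R\to G$ is a measure class
preserving homeomorphism onto an open conull set. There is $s\in P\cap G_j$,
central in the standard Levi subgroup $L$ of $R$, such that $s^nvs^{-n}\to e$
uniformly for $v$ in compact subsets of $V$
\cite[\S\S I.1.2, II.3 and IV.2]{Mar91}.
\end{enumerate}

Until the end of Subsection~\ref{sec:limits}, we fix $R$, $j$, $V$ and $s$ as
in (D). Since $V\neq\{e\}$, we have $s^{\pm n}\to\infty$ in $G_j$. Since
$R=LP$, the element $s$ acts trivially on $R/P$. Therefore
\begin{equation}\label{eq:contract}
s^nvqP=(s^nvs^{-n})qP\qquad(v\in V,\ q\in R).
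\end{equation}
Define $r$ on the open conull set $VR/P\subset G/P$ by $r(vqP)=qP$.

The following freeness property is well known; compare
\cite[Lemma 6.2]{BBHP22}.

\begin{lemma}\label{lem:free}
For almost every $g\in G$, no element of $\Gamma\setminus Z(G)$ fixes the point
$gR\in G/R$.
\end{lemma}

\begin{proof}
Let $K=\Gamma\cap p_j^{-1}(Z(G_j))$. As $Z(G_j)$ is finite, $\hat p_j(K)$ is
discrete, hence closed. It is normalized by the dense subgroup
$\hat p_j(\Gamma)$, so it is normal in $\prod_{i\ne j}G_i$. Thus for $i\ne j$
the group $p_i(K)$ is a countable normal subgroup of $G_i$, and it is central
by (A). Hence $K\subset Z(G)$.

Now let $\lambda\in\Gamma\setminus Z(G)$. We have just shown that
$p_j(\lambda)$ is not central. By (A), it does not lie in the proper normal
subgroup $\bigcap_{g\in G_j}gR_jg^{-1}$. So the set
$\{g\in G_j:g^{-1}p_j(\lambda)g\in R_j\}$ lies in a proper Zariski closed
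subset of the connected group $\mathbf G_j$, and is therefore Haar null
\cite[\S I.2.5]{Mar91}. Since $\Gamma$ is countable, the lemma follows.
\end{proof}

\subsection{Contracting sequences in the lattice}
Here is the form of Margulis' lemma that we need. Because we may pass to
subsequences, no differentiation theorem is required.

\begin{lemma}\label{lem:zoom}
Let $F$ be a bounded Borel function from $G/P$ to a separable Hilbert space.
For almost every $g\in G$ and every $h\in G$, there are an infinite set
$I\subset\mathbb N$ and elements $\gamma_n\in\Gamma$, $n\in I$, such that, as
$n\to\infty$ in $I$,
\begin{enumerate}
\item[(i)] $h_n:=\gamma_ngs^n\to h$;
\item[(ii)] $F(gs^nb)\to F(g\,r(b))$ in norm for almost every $b\in G/P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose probability measures $m$ on $G$ and $\nu$ on $G/P$ in the invariant
classes. Let $b=vqP$. By \eqref{eq:contract}, the function
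$g\mapsto F(gs^nb)$ is the right translate of the bounded function
$g\mapsto F(gqP)$ by $s^nvs^{-n}$, which tends to $e$. Translation is
continuous in $L^1_{\mathrm{loc}}$, so
\[
\int_G\|F(gs^nb)-F(g\,r(b))\|\dd m(g)\longrightarrow0 .
\]
By dominated convergence, the integrand tends to $0$ in $L^1(m\otimes\nu)$. It
therefore tends to $0$ for almost every $(g,b)$ along some infinite set
$J\subset\mathbb N$. By Fubini's theorem, (ii) holds along $J$ for almost every
$g$.

Let $m_\Gamma$ be the invariant probability measure on $\Gamma\backslash G$.
The group $G_j$ acts ergodically on this space. Indeed, an invariant function
is a function on $G/G_j$ invariant under the dense subgroup
$\hat p_j(\Gamma)$. By (B), right translation by $s$ is mixing. Given a
non-empty open set $U\subset\Gamma\backslash G$ and $n_0\in\mathbb N$, let $A$
be the set of points $z$ such that $zs^n\notin U$ for all $n\in J$ with
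$n\ge n_0$. For these $n$ we have
\[
0=m_\Gamma(As^n\cap U)\longrightarrow m_\Gamma(A)\,m_\Gamma(U),
\]
so $A$ is null. Let $n_0$ vary, and let $U$ run through a countable base. We
find that for almost every $g$, every point $\Gamma h$ is the limit of a
subsequence of $(\Gamma gs^n)_{n\in J}$. Lifting this subsequence to $G$ gives
$I\subset J$ and (i).
\end{proof}

Put $\cH=L^2(\cN,\tau)\otimes\ell^2(\Lambda)$ and $\Omega=1\otimes\delta_e$.
Let $\pi$ be the unitary representation of $\Gamma$ on $\cH$ defined by
\[
\pi(\gamma)(a\otimes\delta_\lambda)
=\sigma_\gamma(a)\otimes\delta_{\gamma\lambda\gamma^{-1}}
\qquad(a\in\cN,\ \lambda\in\Lambda).
\]

\begin{lemma}\label{lem:weak}
Let $g$ satisfy the conclusion of Lemma~\ref{lem:free}, and suppose that
$\gamma_n\in\Gamma$ and $h_n=\gamma_ngs^n\to h$ along an infinite set
$I\subset\mathbb N$. Then $\pi(\gamma_n)\xi\to\langle\xi,\Omega\rangle\Omega$
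weakly along $I$, for every $\xi\in\cH$.
\end{lemma}

\begin{proof}
Since $G_j$ is ergodic on $\cN$, its invariant vectors in $L^2(\cN)$ are the
scalars. We have $\gamma_n=h_ns^{-n}g^{-1}$, and
$\sigma_{h_n}^{-1}(a')\to\sigma_h^{-1}(a')$ in $L^2(\cN)$ for $a'\in\cN$. So (B)
gives, for $a,a'\in\cN$,
\[
\langle\sigma_{\gamma_n}(a),a'\rangle
=\big\langle\sigma_{s^{-n}}(\sigma_g^{-1}(a)),\sigma_{h_n}^{-1}(a')\big\rangle
\longrightarrow\tau(a)\overline{\tau(a')}.
\]
This proves the assertion for $\xi=a\otimes\delta_e$.

It remains to treat $\xi=a\otimes\delta_\lambda$ with $\lambda\neq e$. As
$Z(\Gamma)$ is finite, it is enough to show that for
$\lambda\in\Gamma\setminus Z(G)$ and $\lambda'\in\Gamma$, the equality
$\gamma_n\lambda\gamma_n^{-1}=\lambda'$ holds for only finitely many $n$.
Suppose otherwise, and shrink $I$ so that it always holds. By (D), $s^n$
contracts compact subsets of $VR/R$ to the base point. Hence
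\[
\gamma_n^{-1}y=gs^nh_n^{-1}y\longrightarrow gR
\]
for every $y$ in the open conull set $hVR/R\subset G/R$. Choose $y$ so that both
$y$ and $\lambda'y$ lie in this set. Then
\[
\lambda gR=\lim_n\lambda\gamma_n^{-1}y=\lim_n\gamma_n^{-1}\lambda'y=gR,
\]
contrary to the choice of $g$.
\end{proof}

\subsection{Weak limits of conjugates in the crossed product}\label{sec:limits}
Let $u_\lambda\in\cB$ be the canonical unitaries. For $\gamma\in\Gamma$, we
write $u_\gamma$ for the unitary attached to its class in $\Lambda$. The
Fourier coefficients $x_\lambda=\E(xu_\lambda^*)$ of $x\in\cB$ determine $x$,
and they satisfy $\sum_\lambda x_\lambda x_\lambda^*=\E(xx^*)$. Viewing them as
functions $G/P\to L^2(\cN)$, we get
\[
\sum_{\lambda\in\Lambda}\|x_\lambda(b)\|_2^2=\Phi(xx^*)(b)\le\|x\|^2
\]
for almost every $b$. Thus $\hat x(b)=\sum_\lambda x_\lambda(b)\otimes\delta_\lambda$
defines an element $\hat x\in L^\infty(G/P,\cH)$. Directly from the
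definitions, we have almost everywhere
\begin{align}
\langle\hat x(b),a\otimes\delta_\lambda\rangle&=\Phi(xu_\lambda^*a^*)(b)
&&(a\in\cN,\ \lambda\in\Lambda),\label{eq:coeff}\\
\widehat{u_\gamma xu_\gamma^*}(b)&=\pi(\gamma)\,\hat x(\gamma^{-1}b)
&&(\gamma\in\Gamma).\label{eq:equiv}
\end{align}

\begin{proposition}\label{prop:limit}
Let $x\in\cB$. Fix a bounded Borel representative of $\hat x$, and let
$f=\langle\hat x(\cdot),\Omega\rangle$ be the resulting representative of
$\Phi(x)$. For $g\in G$, define $f_g\in L^\infty(G/P)$ by
\[
f_g(vqP)=f(gqP)\qquad(v\in V,\ q\in R).
\]
Then for almost every $g\in G$ and every $h\in G$, the function $h\cdot f_g$
lies in the weak$^*$ closure of $\{u_\gamma xu_\gamma^*:\gamma\in\Gamma\}$.
\end{proposition}

\begin{proof}
Let $g$ satisfy the conclusions of Lemma~\ref{lem:free} and of
Lemma~\ref{lem:zoom} for $F=\hat x$. Given $h$, take $I$, $\gamma_n$ and $h_n$
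from Lemma~\ref{lem:zoom}, and put $y_n=u_{\gamma_n}xu_{\gamma_n}^*$. By
\eqref{eq:equiv}, for almost every $b$,
\[
\hat y_n(h_nb)=\pi(\gamma_n)\,\hat x(gs^nb).
\]
The vectors $\hat x(gs^nb)$ converge in norm to $\hat x(g\,r(b))$. So by
Lemma~\ref{lem:weak}, $\hat y_n(h_nb)$ converges weakly to
$\langle\hat x(g\,r(b)),\Omega\rangle\Omega=f_g(b)\Omega$. Pairing with
$a\otimes\delta_\lambda$ and using \eqref{eq:coeff}, we obtain
\[
h_n^{-1}\cdot\Phi(y_nu_\lambda^*a^*)\longrightarrow
\langle\Omega,a\otimes\delta_\lambda\rangle f_g
\]
boundedly and almost everywhere, hence weak$^*$. Since $h_n\to h$ and $G$ acts
norm continuously on the predual of $L^\infty(G/P)$, it follows that
\[
\Phi(y_nu_\lambda^*a^*)\longrightarrow
\langle\Omega,a\otimes\delta_\lambda\rangle\,h\cdot f_g
=\Phi\big((h\cdot f_g)u_\lambda^*a^*\big)
\]
weak$^*$. The maps $y\mapsto\Phi(yu_\lambda^*a^*)$ are normal and separate the
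points of $\cB$. Hence $h\cdot f_g$ is the only weak$^*$ cluster point of the
bounded sequence $(y_n)$, and $y_n\to h\cdot f_g$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
Consider the $G$-invariant von Neumann algebra
\[
\cA=\{\varphi\in L^\infty(G/P):h\cdot\varphi\in\cM\text{ for all }h\in G\}.
\]
By convolution, $\cA\cap C(G/P)$ is weak$^*$ dense in $\cA$. By the
Stone--Weierstrass theorem, this $G$-invariant unital C$^*$-algebra equals
$C(G/Q)$ for a closed subgroup $Q$ containing $P$. Thus $\cA=L^\infty(G/Q)$,
and $Q=P_\theta$ for some $\theta\subset\Delta$ by (C).

Let $x\in\cM$. We claim that $\Phi(x)\in L^\infty(G/Q)$. By (C), it suffices to
show that $\Phi(x)$ is right invariant under every $t\in P_{\{\alpha\}}$ with
$\alpha\in\theta$. Since $|\Delta|\ge2$, we can choose a simple root
$\beta\ne\alpha$. This is the only use of the rank assumption. Put
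$R=P_{\Delta\setminus\{\beta\}}$, so that $t\in Q\cap R$, and let $f$ and $f_g$
be as in Proposition~\ref{prop:limit}, viewed as functions on $G$.

As $\cM$ is invariant and weak$^*$ closed, the proposition shows that
$f_g\in\cA$ for almost every $g$. For such $g$, we have $f_g(vqt)=f_g(vq)$ for
almost every $(v,q)\in V\times R$. Since $qt\in R$, this means that
\[
f(gqt)=f(gq)\qquad\text{for almost every }(g,q)\in G\times R.
\]
By Fubini's theorem, there is a $q$ for which this holds for almost every $g$.
So $f$ is right $t$-invariant, which proves the claim. We conclude that
\[
\Phi(\cM)\subset L^\infty(G/Q)\subset\cM\cap L^\infty(G/P)\subset\Phi(\cM).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algebra $\cM$ contains the unitaries $u_\lambda$, so
Theorem~\ref{thm:invariant} provides $Q$ with
$\Phi(\cM)=L^\infty(G/Q)\subset\cM$. Put $\cD=L^\infty(G/Q)\ot\cN$. Then
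$\cD\rtimes\Lambda\subset\cM$.

Conversely, let $x\in\cM$. For $a\in\cN$ and $\lambda\in\Lambda$, we have
$xu_\lambda^*a\in\cM$, and so
\[
(\id\otimes\tau)(x_\lambda a)=\Phi(xu_\lambda^*a)\in L^\infty(G/Q).
\]
The functionals $\tau(\,\cdot\,a)$ are norm dense in $\cN_*$, so the slice map
theorem gives $x_\lambda\in\cD$. The remaining step is standard (compare
\cite[Corollary 3.4]{Suz20}). For any $\Lambda$-von Neumann algebra
$\mathcal C$, the regular representation identifies $\mathcal C\rtimes\Lambda$
with the fixed points of $\sigma\otimes\operatorname{Ad}\rho$ in
$\mathcal C\ot B(\ell^2(\Lambda))$, where $\rho$ is the right regular
representation \cite[Corollary X.1.22]{Tak03}. For
$\mathcal C=L^\infty(G/P)\ot\cN$, the operator $x$ is such a fixed point, and
its matrix entries $\sigma_\mu^{-1}(x_{\mu\lambda^{-1}})$, with
$\mu,\lambda\in\Lambda$, lie in $\cD$. So $x$ is a fixed point in
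$\cD\ot B(\ell^2(\Lambda))$, that is, $x\in\cD\rtimes\Lambda$.
\end{proof}

\begin{remark}
The same proof gives \cite[Theorem 1.3]{AJZ26}: with no assumption on the
action of $Z(\Gamma)$, every $\Gamma$-invariant von Neumann algebra
$\cN\subset\cM_0\subset L^\infty(G/P)\ot\cN$ equals $L^\infty(G/Q)\ot\cN$ for
some $Q$. Indeed, replace $\cB$ by $L^\infty(G/P)\ot\cN$, conjugation by the
diagonal action of $\Gamma$, and $\cH$ by $L^2(\cN)$. Only the first paragraph
of the proof of Lemma~\ref{lem:weak} is then needed. The proof of
Theorem~\ref{thm:invariant} yields
$(\id\otimes\tau)(\cM_0)=L^\infty(G/Q)\subset\cM_0$, and the slice map argument
above finishes the proof.
\end{remark}

\begin{example}
Take $\cN=\C$. Then Theorem~\ref{thm:main} is the non-commutative factor
theorem of Boutonnet and Houdayer \cite[Theorem B]{BH23}, and
Theorem~\ref{thm:invariant} for $\cM\subset L^\infty(G/P)$ is Margulis' factor
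theorem. Neither result was used above.
\end{example}

\end{document}
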